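\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}

\title{The Optimal Tradeoff Between Passes and Accuracy\\
for Streaming Ellipsoidal Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
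\maketitle

\begin{abstract}
A symmetric polytope in $\R^d$ of aspect ratio $\kappa$ can be approximated by an ellipsoid within a factor $O(\sqrt{d\log\kappa})$ in one pass over its vertices, whereas John's theorem gives $\sqrt d$. We determine what it costs to close this gap. With the same $O(d^2)$ memory, $p$ passes give a factor $O\big(\sqrt{d\log^{(p)}\kappa}\big)$, where $\log^{(p)}$ is the $p$-fold logarithm, and $\log^*\kappa+O(1/\eps)$ passes give $(1+\eps)\sqrt d$. For $d\le\kappa\le2^d$ and every $p$, we prove that the first bound is optimal up to a constant among all randomized algorithms with polynomial memory. The constant does not depend on $p$, so reaching $O(\sqrt d)$ takes $\log^*d\pm O(1)$ passes. If the points arrive in random order, one pass and polynomial memory give $\sqrt{3d}$.
\end{abstract}

\section{Introduction}

An origin-centered ellipsoid $\cE$ is an \emph{$\alpha$-approximation} to a symmetric convex body $X\subset\R^d$ when $\cE/\alpha\subseteq X\subseteq\cE$. Such an ellipsoid summarizes the body by one $d\times d$ matrix, and it serves as a preconditioner for sampling, volume estimation and convex optimization. John \cite{Joh48} proved that $\alpha=\sqrt d$ is always possible, and for the cross-polytope nothing smaller is.

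\paragraph{Streaming Algorithms.}
Suppose that $X$ is the symmetric convex hull of a stream of points that is too long to store, and that $rB_2^d\subseteq X\subseteq RB_2^d$. Write $\kappa=R/r$. Ovsiankin's thesis \cite[Theorem 2.3]{Ovs26}, following his work with Makarychev and Manoj \cite{MMO22}, gives one-pass algorithms that store $O(d^2)$ numbers and achieve $\alpha=O(\sqrt{d\log(\kappa+1)})$. We ask how quickly the extra logarithm disappears when the stream can be read again, and we answer this for every number of passes.

\paragraph{Related Works.}
Woodruff and Yasuda \cite{WY22} give one-pass coresets for $X$. One-pass rounding of non-symmetric polytopes within $O(d\log\kappa)$ is due to \cite{MMO24}; see also \cite[Chapter 3]{Ovs26}. The lower bounds in \cite{MMO22,MMO24} concern one pass and apply only to monotone algorithms, whose ellipsoids never shrink.

John's bound can be reached with many passes. Khachiyan's method and its refinements \cite{Kha96,KY05} scan the input once per iteration, and their iteration bounds are at least linear in $d$. Woodruff and Yasuda \cite{WY24} implement the iteration of Cohen, Cousins, Lee and Yang \cite{CCLY19} in small space, obtaining $(1+\eps)\sqrt d$ in $O(\eps^{-1}\log(n/d))$ passes over $n$ points. Recent work \cite{LYJGH26} studies the high-accuracy regime in the leverage-score model.

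\subsection{Main Result}

\begin{problem}\label{prob}
We are given $r>0$ and may make $p$ passes over a stream $x_1,\dots,x_n\in\R^d$, where $d\ge2$. The body $X=\conv\{\pm x_1,\dots,\pm x_n\}$ satisfies $rB_2^d\subseteq X\subseteq RB_2^d$ with $R/r=\kappa$. Output an $\alpha$-approximation to $X$.
\end{problem}

We assume $\kappa\ge\sqrt d$, since otherwise a ball already beats John's bound. It is convenient to iterate the logarithm in a form that never drops below $1$. For $t\ge1$, let
\[
L_0(t)=t,\qquad L_{j+1}(t)=1+\ln L_j(t),\qquad
\Lambda_j=L_j\big(\min\{\kappa^2/d,\ e^{d-1}\}\big).
\]

\begin{theorem}[Main Result]\label{thm:main}
Problem~\ref{prob} has deterministic algorithms with the following guarantees.
\begin{enumerate}
\item In $p$ passes, $\alpha\le\sqrt{5d\,L_p(\kappa^2/d)}$. The algorithm stores $O(d^2)$ numbers and takes $O(nd^2)$ time per pass.
\item For $0<\eps\le1$, the same algorithm reaches $\alpha\le(1+\eps)\sqrt d$ within $\log^*(\kappa^2/d)+O(1/\eps)$ passes.
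\item With memory for $O(d^2\log\kappa)$ numbers, $p$ passes give $\alpha\le\sqrt{5d\Lambda_p}$.
\end{enumerate}
\end{theorem}

Most of the paper is devoted to showing that this tradeoff is optimal.

\begin{theorem}[Lower Bound]\label{thm:lb}
For every $b$ there is $c_b>0$ such that the following holds for all $d\ge2$, $\kappa\ge\sqrt d$ and $p\ge1$. If a randomized $p$-pass algorithm with $d^b$ bits of memory solves Problem~\ref{prob} with probability at least $2/3$ on every input, then
\[
\alpha\ge c_b\sqrt{d\Lambda_p}.
\]
\end{theorem}

For example, when $\kappa=2^d$ the best factor is $\Theta(\sqrt{d\log d})$ with two passes and $\Theta(\sqrt{d\log\log d})$ with three. Because $c_b$ does not depend on $p$, a factor $O(\sqrt d)$ requires $\log^*\Lambda_0-O(1)$ passes.

\paragraph{Random order.}
The lower bound depends on an adversarial ordering of the points.

\begin{theorem}\label{thm:random}
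Suppose that $n$ is known and that an arbitrary set of points is presented in uniformly random order. There is a one-pass algorithm for Problem~\ref{prob} that stores $O(d^4\log\kappa)$ numbers and achieves $\alpha=\sqrt{3d}$ with probability at least $0.99$.
\end{theorem}

\paragraph{General polytopes.}
Without symmetry, John's bound is $d$. In this setting our algorithm gives $O(d\,L_p(\kappa^2))$ in $p$ passes, and $(1+\eps)d$ in $\log^*\kappa+O(1/\eps)$ passes (Corollary~\ref{cor:general}).

\paragraph{A Proof Sketch.}
Within a pass, our algorithm applies the update rule of \cite{MMO22}. Between passes it shrinks the ellipsoid so that it is certain to lie in $\sqrt d\,X$. A determinant argument in the style of \cite{Kha96} shows that one pass turns a factor $\sqrt{\lambda d}$ into $O(\sqrt{d(1+\ln\lambda)})$.

The lower bound starts from the device of Agarwal and Sharathkumar \cite{AS10}: among many nearly orthogonal vectors, an algorithm cannot remember whether a particular one was present, so it must cover that vector anyway. Repeating this in $k$ phases of doubling scale forces a factor $\sqrt{dk}$. To defeat one more pass, we hide this entire instance among many others, in a subspace that is identified only after the instance has gone by. About $2^{O(k)}$ such phases fill the ambient dimension, so each additional pass costs one exponentiation.

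The difficulty is that the decoy instances enlarge the convex hull, which helps the algorithm. Random subspaces lose a factor $\sqrt{\log d}$ in a union bound over the decoys, and from three passes on this cancels all that the hiding gains. We instead place the instances along induced matchings of a Ruzsa--Szemer\'edi type hypergraph \cite{RS78}. Their interference is then small in the $\ell_1\to\ell_1$ norm, and no union bound is needed. Ruzsa--Szemer\'edi graphs were used for streaming lower bounds in \cite{GKK12}, and recursively in \cite{AKNS24}. Our information-theoretic step is the pass elimination of Guha and McGregor \cite{GM08}.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:alg} and~\ref{sec:random} prove Theorems~\ref{thm:main} and~\ref{thm:random}. Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}, using a combinatorial lemma that is proved in Section~\ref{sec:systems}.

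\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Notation.}
We write $B_2^d$ for the Euclidean unit ball and $h_X(a)=\max_{x\in X}\ip{a,x}$ for the support function of $X$. The norm $\|A\|_{1\to1}$ is the largest $\ell_1$ norm of a column of $A$; it is multiplicative under tensor products. We let $\log^*t$ be the number of applications of $\log_2$ that bring $t$ down to at most $1$.

For $\Sigma\succ0$, let $\cE(\Sigma)=\{x:x^\top\Sigma^{-1}x\le1\}$. Its support function is $\sqrt{a^\top\Sigma a}$. Hence $\cE(\Sigma)$ grows with $\Sigma$ in the Loewner order, and $\cE(\Sigma)\subseteq\alpha X$ exactly when $a^\top\Sigma a\le\alpha^2h_X(a)^2$ for all $a$. If $\sigma=x^\top\Sigma^{-1}x$ and $\Sigma'=\Sigma+wxx^\top$, then
\begin{equation}\label{eq:rankone}
\det\Sigma'=(1+w\sigma)\det\Sigma,\qquad x^\top\Sigma'^{-1}x=\frac{\sigma}{1+w\sigma}.
\end{equation}

\begin{theorem}[John \cite{Joh48}]\label{thm:john}
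Let $V$ be a finite set spanning $\R^d$. There is a unique origin-centered ellipsoid $\cJ(V)\supseteq V$ of minimum volume. It lies in $\sqrt d\,\conv(\pm V)$, and it equals $\cJ(V')$ for some $V'\subseteq V$ with $|V'|\le d^2$.
\end{theorem}

\begin{theorem}[Weil \cite{Wei48}]\label{thm:weil}
If $q$ is prime and $f\in\F_q[z]$ satisfies $1\le\deg f<q$, then
$\big|\sum_{z\in\F_q}e^{2\pi i f(z)/q}\big|\le(\deg f-1)\sqrt q$.
\end{theorem}

\paragraph{The model.}
As in \cite{Ovs26}, we describe algorithms in exact arithmetic and count the numbers they store; finite precision is discussed in Section~\ref{sec:refine}. For lower bounds, an algorithm with $S$ bits has a state in $\{0,1\}^S$. The next state is an arbitrary function of the current state, the item read, its position, the pass number and a random string. The output is a function of the final state and the random string. The random string is not charged to the memory.

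\section{Multi-Pass Algorithm for Ellipsoidal Approximation}\label{sec:alg}

\subsection{The refinement pass}\label{sec:refine}

Consider any list of points in $X$. Call a pair $(\Sigma,\lambda)$ with $\lambda\ge1$ \emph{valid} if $\cE(\Sigma)$ contains the list and
\[
a^\top\Sigma a\le\lambda d\,h_X(a)^2\qquad\text{for all }a.
\]
When the list is the whole stream, $\cE(\Sigma)$ is then a $\sqrt{\lambda d}$-approximation. Given $(\Sigma_{j-1},\lambda_{j-1})$, pass $j$ proceeds as follows. We write $M_j=\Sigma_j/\lambda_j$.

\medskip
\noindent\textbf{Algorithm 1 (pass $j$).}
\begin{enumerate}
\item Set $\Sigma=M_{j-1}$ and $W_j=0$.
\item For each point $x$, compute $\sigma=x^\top\Sigma^{-1}x$. If $\sigma>1$, put $w=1-1/\sigma$, add $wxx^\top$ to $\Sigma$, and add $w$ to $W_j$.
\item Return $\Sigma_j=\Sigma$ and $\lambda_j=1+W_j/d$.
\end{enumerate}

\begin{lemma}\label{lem:refine}
Let $\varphi(\lambda)=\lambda-1-\ln\lambda\ge0$. If $(\Sigma_0,\lambda_0)$ is valid, then so is every $(\Sigma_j,\lambda_j)$, and
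\begin{equation}\label{eq:budget}
\sum_{i>j}\varphi(\lambda_i)\le\ln\lambda_j\qquad\text{for all }j\ge0.
\end{equation}
Consequently, if $\lambda_0\le5t$ with $t\ge1$, then $\lambda_p\le5L_p(t)$ for all $p$, and $\lambda_j\le1+\eps$ for some $j\le\log^*t+O(1/\eps)$.
\end{lemma}

\begin{proof}
In an update, $1+w\sigma=\sigma$. By \eqref{eq:rankone} the update puts $x$ in the ellipsoid, where it stays for the rest of the pass. Also $a^\top\Sigma_ja\le(d+W_j)h_X(a)^2$. This proves validity.

An update raises $\ln\det\Sigma$ by $\ln\sigma\ge w$. Therefore
\begin{equation}\label{eq:gain}
\ln\det M_i-\ln\det M_{i-1}\ge W_i-d\ln\lambda_i=d\,\varphi(\lambda_i).
\end{equation}
Fix $j$ and let $\tau_i=\tr(\Sigma_j^{-1}M_i)$. We have $\tau_j=d/\lambda_j\le d$. Every point satisfies $x^\top\Sigma_j^{-1}x\le1$, so inductively $\tau_i\le(\tau_{i-1}+W_i)/\lambda_i\le d$ for $i>j$. The AM--GM inequality gives $\det M_i\le\det\Sigma_j=\lambda_j^d\det M_j$. Summing \eqref{eq:gain} proves \eqref{eq:budget}.

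Since $\varphi(\lambda)\ge\lambda/2-\ln2$, we get $\lambda_{j+1}\le2\ln(2\lambda_j)$. So $\lambda_j\le5L_j(t)$ implies
\[
\lambda_{j+1}\le2\ln10+2\ln L_j(t)\le5L_{j+1}(t).
\]
In particular, $\lambda_j\le10$ after $\log^*t+O(1)$ passes. Now suppose $\lambda_j\le1+\delta$ with $0<\delta\le9$. As $\varphi$ is increasing on $[1,\infty)$ and $\varphi(1+\delta/2)=\Omega(\delta^2)$, inequality \eqref{eq:budget} allows only $O(1/\delta)$ later passes with $\lambda_i>1+\delta/2$. Halving $\delta$ until it is at most $\eps$ thus takes $O(1/\eps)$ passes in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, items 1 and 2]
\emph{Runtime and memory complexity.} We maintain $\Sigma^{-1}$ by the Sherman--Morrison formula. This takes $O(d^2)$ memory and $O(d^2)$ time per point.

\emph{Correctness.} The pair $(R^2I,\kappa^2/d)$ is valid. Algorithm 1 uses it only through $M_0=dr^2I$, so $R$ need not be known. Apply Lemma~\ref{lem:refine} with $t=\kappa^2/d$.
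\end{proof}

\begin{remark}[Other initializations]
The first pass may be any procedure that yields a valid pair. If $\kappa$ is known instead of $r$, the second algorithm of \cite[Theorem 2.3]{Ovs26} gives $\lambda_1=O(\log(\kappa+1))$. If nothing is known, the pair $(\sum_ix_ix_i^\top,\,n/d)$ is valid, and $\log^*n+O(1/\eps)$ passes give $(1+\eps)\sqrt d$.
\end{remark}

\begin{remark}[Finite precision]
Suppose that, whenever they are stored, we round $\Sigma$ upward by at most $r^2I/(n+1)$ and $W_j$ upward by at most $1/n$. Then $O(\log(nd\kappa))$ bits per entry suffice. Over a pass, the rounding adds at most $h_X(a)^2$ to $a^\top\Sigma_ja$ and at most $d$ to $\tr(\Sigma_{j-1}^{-1}\Sigma_j)$, because $\Sigma_{j-1}\succeq r^2I$. With $\lambda_j=2+W_j/d$, the same proof gives $\lambda_j=O(1+\ln\lambda_{j-1})$. So the $p$-pass bound changes only by a constant factor.
\end{remark}

\subsection{Very large aspect ratios}

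The following \emph{filter} is an online form of Khachiyan's step \cite{Kha96}. Start with $M=dr^2I$. When a point $x\notin\cE(2M)$ arrives, \emph{select} it and replace $M$ by $\frac d{d+1}(M+xx^\top)$. Ignore all other points.

\begin{lemma}\label{lem:filter}
The filter selects at most $U=O(d\log\kappa)$ points. Let $X'\subseteq X$ be the symmetric convex hull of these points and $rB_2^d$. Then $\cE(M)\subseteq\sqrt d\,X'$ at all times.
\end{lemma}

\begin{proof}
The inequalities $a^\top Ma\le d\,h_{X'}(a)^2$ and $\tr M\le dR^2$ hold initially and are preserved by each selection. The second implies $\det M\le R^{2d}$. By \eqref{eq:rankone}, a selection multiplies $\det M$ by at least $3(\frac d{d+1})^d\ge3/e>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 3]
In the first pass, run both Algorithm 1 and the filter, and store the selected points. Each ignored point was in $\cE(2M)$ on arrival, so $X\subseteq\sqrt{2d}\,X'$. Now run Algorithm 1 on the stored list, in memory, until it returns a pair $(\Sigma,\lambda)$ with $\lambda\le2$. The ellipsoid $\cE(\Sigma+r^2I)$ contains $X'$ and lies in $\sqrt{2d+1}\,X$. Since $2d(2d+1)\le5d^2$, the pair $(2d(\Sigma+r^2I),\,5d)$ is valid for the whole stream. The better of our two pairs has $\lambda_1\le5\Lambda_1$. Apply Lemma~\ref{lem:refine} to the remaining passes.
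\end{proof}

\subsection{General polytopes}

\begin{corollary}\label{cor:general}
Let $Z=\conv\{z_1,\dots,z_n\}$ satisfy $rB_2^d\subseteq Z-c_0\subseteq\kappa rB_2^d$, where $c_0$ and $r$ are given. In $p$ passes, storing $O(d^2)$ numbers, we can find $c$ and $\cE$ with $c+\cE/\alpha\subseteq Z\subseteq c+\cE$ and $\alpha\le5(d+1)L_p(\kappa^2)$. In $\log^*\kappa+O(1/\eps)$ passes we get $\alpha\le(1+\eps)d$.
\end{corollary}

\begin{proof}
We use the lifting of \cite{Kha96} and run Algorithm 1 on the points $\hat z=(z,1)\in\R^{d+1}$. Start from $M_0=(d+1)\E_{\mu_0}\hat z\hat z^\top$, where $\mu_0$ is uniform on the points $c_0\pm re_i$. Every $M_j$ then has the form $(d+1)\E_\mu\hat z\hat z^\top$ for a probability measure $\mu$ on $Z$. The mean $c$ and covariance $\Gamma$ of $\mu$ can be read off from $M_j$, and
\[
(d+1)\,\hat z^\top M_j^{-1}\hat z=1+(z-c)^\top\Gamma^{-1}(z-c).
\]
Hence $(\kappa^2M_0,\kappa^2)$ is valid. After pass $j$ we have $Z\subseteq c+\cE(\alpha\Gamma)$ with $\alpha=\lambda_j(d+1)-1$.

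Let $a^\top\Gamma a=1$, let $Y=\ip{a,z-c}$, and let $y$ be the maximum of $Y$ on $Z$. Then $0\le\E_\mu(y-Y)(Y+\sqrt\alpha)=y\sqrt\alpha-1$. Thus $Z\supseteq c+\cE(\alpha\Gamma)/\alpha$, and Lemma~\ref{lem:refine} bounds $\alpha$.
\end{proof}

\section{One Pass in Random Order}\label{sec:random}

The algorithm freezes the filter at a random early time and then stores the points that the frozen ellipsoid misses. Its analysis combines an online-to-batch argument \cite{Lit89} with the use of small determining sets as in Clarkson's algorithm \cite{Cla95}. We regard repeated input points as distinct items.

For a matrix $M$, let $V(M)$ consist of $re_1,\dots,re_d$ and all input points outside $\cE(2M)$. Let $T=\lfloor n/(400d^2)\rfloor$. If $T=0$, we store the input and apply Theorem~\ref{thm:john}. Otherwise we run the following algorithm, in which $M_t$ denotes the filter's matrix after $t$ points.

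\medskip
\noindent\textbf{Algorithm 2.}
\begin{enumerate}
\item Choose $\tau\in\{0,\dots,T-1\}$ uniformly. Run the filter on the first $\tau$ points and store those it selects.
\item Store $re_1,\dots,re_d$ and every later point outside $\cE(2M_\tau)$.
\item Let $V'$ be the stored part of $V(M_\tau)$, and let $\cE(\Sigma')=\cJ(V')$. Output $\cE(2M_\tau+\Sigma')$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
\emph{Memory complexity.} Let $v_t$ count the points after position $t$ that lie outside $\cE(2M_t)$. Given the first $t$ points, the filter would select the next one with probability $v_t/(n-t)\ge v_t/n$. By Lemma~\ref{lem:filter}, $\sum_{t<T}\E v_t\le nU$, so $\E v_\tau\le nU/T\le800d^2U$. We abort if $v_\tau$ exceeds $200$ times this bound, which has probability at most $1/200$. The memory is then $O(d^3U)=O(d^4\log\kappa)$.

\emph{Correctness.} By Lemma~\ref{lem:filter} and Theorem~\ref{thm:john}, the output lies in $\sqrt{3d}\,X$. It remains to show that it contains the input.

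For each $M$, fix a set $C(M)\subseteq V(M)$ of at most $d^2$ points with $\cJ(C(M))=\cJ(V(M))$, in a way that does not depend on the order of the stream. If $C(M_\tau)\subseteq V'$, then $\cJ(V')=\cJ(V(M_\tau))$ by uniqueness, and every point is covered.

Otherwise some position $i\le\tau$ holds a point of $C(M_\tau)$ that the filter ignored. In that case $M_\tau$ equals the matrix $M^{-i}$ that the filter computes from the other $\tau-1$ points of the prefix. Given $\tau$ and those points, the point in position $i$ is uniform among $n-\tau+1\ge n/2$ items. It therefore lies in $C(M^{-i})$ with probability at most $2d^2/n$. Summing over $i$ bounds this failure probability by $2Td^2/n\le1/200$.
\end{proof}

\section{Lower Bound}\label{sec:lb}

We first describe random trees containing bits that $p$ passes cannot recover. We then turn a tree into a polytope whose good approximations reveal most of those bits.

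\subsection{Trees that hide bits}

Fix integers $N,k_1,\dots,k_p$. A random tree of height $0$ is a leaf carrying a uniform bit. A random tree of height $i$ has $k_i$ independent \emph{phases}. A phase consists of $N$ independent random trees of height $i-1$, which are children of the root, and an independent uniform \emph{mark} in $[N]$, which designates one of them as \emph{marked}. The tree is streamed phase by phase. Each phase lists its $N$ children recursively and \emph{then} its mark.

In a tree of height $p$, call a leaf \emph{special} if the path to it uses only marked children. There is one special leaf for each choice of phases $(t_p,\dots,t_1)\in[k_p]\times\dots\times[k_1]$.

\begin{lemma}\label{lem:elim}
Fix $(t_p,\dots,t_1)$. A $p$-pass algorithm with $S$ bits outputs the bit of the corresponding special leaf with probability at most $\frac12+2\sqrt{2^pS/N}$.
\end{lemma}

\begin{proof}
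We convert an $i$-pass, $S$-bit algorithm for height $i$ into an $(i-1)$-pass, $2S$-bit algorithm for height $i-1$, losing at most $\sqrt{S/(2N)}$ in success probability. This suffices: with no passes the success probability is $1/2$, and $\sum_{j<p}\sqrt{2^jS/(2N)}\le2\sqrt{2^pS/N}$.

Let $Z_1,\dots,Z_N$ be the children in phase $t_i$ of the root, and let $J$ be the mark of that phase. Let $\Omega$ consist of all other phases and the random string. Let $\Pi$ be the state just after $Z_N$ is read in the first pass, and put $H=(\Omega,J,Z_{<J},\Pi)$. The mark $J$ is independent of $(\Omega,Z_1,\dots,Z_N,\Pi)$, and $Z_J$ is independent of $(\Omega,J,Z_{<J})$. By the chain rule for mutual information,
\[
I(Z_J;H)=\frac1N\sum_{j=1}^NI(Z_j;\Pi\mid\Omega,Z_{<j})\le\frac SN.
\]
By Pinsker's inequality, the law of $(H,Z_J)$ is within total variation distance $\sqrt{S/(2N)}$ of the product of its marginals.

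The new algorithm draws $H$ from its random string and treats its input $Z$ as $Z_J$. The old algorithm's state at the end of its first pass is a function of $H$. If $i=1$, this determines the output, and the input is not read.

If $i\ge2$, then $H$ also determines the states in which the old algorithm reaches $Z_J$ in its first and second passes. So one pass over $Z$, with $2S$ bits, simulates both visits. Let $\pi$ be the state at the end of the first visit; we keep it in memory from then on. For every possible $\pi$, the random string supplies a sample of $Z_{>J}$ conditioned on taking the first pass from $\pi$ to $\Pi$ (an arbitrary value if this is impossible). With the sample for the actual $\pi$, the entire stream outside $Z$ is available at no cost. We finish the second pass, and simulate the remaining $i-2$ passes with $i-2$ passes over $Z$.

If $(H,Z)$ had the law of $(H,Z_J)$, this would reproduce the old execution exactly. Replacing that law by the product law costs at most the total variation distance.
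\end{proof}

\subsection{Incoherent systems and the choice of parameters}

\begin{definition}
An \emph{$(N,\gamma)$-system with $s$ slots in dimension $m$} consists of matrices $A_j\in\R^{s\times m}$ and $B_j\in\R^{m\times s}$, for $j\in[N]$, such that
\[
\|A_j\|_{1\to1}\le1,\qquad\|B_j\|_{1\to1}\le1,\qquad A_jB_j=I,\qquad
\|A_jB_{j'}\|_{1\to1}\le\gamma\quad(j\ne j').
\]
\end{definition}

\begin{lemma}\label{lem:system}
There are absolute integer constants $C_0,g_0\ge1$ such that, for all integers $g\ge g_0$ and $N\ge2$, there is an $(N,1/g)$-system with $s\le N^{1/g}$ slots in dimension $m\le g^{C_0}s$.
\end{lemma}

What matters is that the bound on $m/s$ does not depend on $N$. We defer the proof to Section~\ref{sec:systems}.

We may assume that $b\ge2$ is an integer. The cross-polytope forces $\alpha\ge\sqrt d$, so we may also assume that $\Lambda_p$ exceeds a large constant depending only on $b$. Since $\Lambda_p\le\dots\le\Lambda_1\le d$, all of these numbers are then large. Put $C=6(C_0+1)$ and
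\[
N=d^{b+2},\qquad k_1=\Big\lfloor\frac{\Lambda_p}{200C}\Big\rfloor,\qquad
g_i=2^{6k_{i-1}},\quad k_i=g_i^{C_0+1}=2^{Ck_{i-1}}\quad(2\le i\le p).
\]
If $k_{i-1}\le\Lambda_{j+1}/(200C)$, then $k_i\le e^{\Lambda_{j+1}/200}\le\Lambda_j^{1/100}\le\Lambda_j/(200C)$. By induction,
\begin{equation}\label{eq:kp}
k_p\le\Lambda_1/200\le d/200,\qquad\text{and}\qquad k_p\le d^{1/100}\ \text{ if }p\ge2.
\end{equation}
The sequence grows quickly: $k_i\ge k_{i-1}^2$, $k_i\ge2^i$, and $k_1+\dots+k_i\le2k_i$.

\paragraph{Heights $i\ge2$.}
Take a $(k_iN,1/g_i)$-system from Lemma~\ref{lem:system}, with $s_i\le d^{(b+3)/g_i}$ slots in dimension $m_i\le k_is_i/g_i$. At every node of height $i$, assign distinct pairs $(A_c,B_c)$ of this system to the $k_iN$ children $c$. Let
\[
d_i=m_i+k_is_i,\qquad P=\prod_{i=2}^pk_is_i.
\]
The sum $\sum_{i\ge2}1/g_i\le2^{1-6k_1}$ is as small as we wish. Hence $\prod_{i\ge2}d_i\le2P$ and $\prod_{i\ge2}s_i\le d^{1/50}$. For $p\ge2$ we also have $\prod_{i\ge2}k_i\le k_p^2\le d^{1/50}$. So $P\le d^{1/25}$.

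\paragraph{Height $1$.}
Choose a prime $q$ with
\begin{equation}\label{eq:q}
d/12\le Pq\le d/6.
\end{equation}
Then $q\ge\sqrt d$, and $q\ge k_1$ by \eqref{eq:kp}. Let $\rho=2(b+3)$ and $\beta=\rho/\sqrt q$. We have $\beta\le1$, $p\rho<q$, and $q^\rho\ge k_iN$ for all $i$.

At every node of height $i$, label the children with distinct polynomials in the $\F_q$-span of $z^{(i-1)\rho+1},\dots,z^{i\rho}$. For a leaf $\ell$, let $f_\ell$ be the sum of the labels on its path, and define the unit vector
\[
v_\ell=q^{-1/2}\Big(\cos\tfrac{2\pi f_\ell(z)}q,\ \sin\tfrac{2\pi f_\ell(z)}q\Big)_{z\in\F_q}\in\R^{2q}.
\]
Say that two distinct leaves \emph{meet at height $j$} if their lowest common ancestor has height $j$. Their polynomials then differ by one of degree between $1$ and $j\rho$, so Theorem~\ref{thm:weil} gives
\begin{equation}\label{eq:coh}
|\ip{v_\ell,v_{\ell'}}|\le j\beta.
\end{equation}
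For a leaf $\ell$ put $B_\ell=v_\ell$ and $A_\ell=v_\ell^\top$. Accordingly, let $s_1=1$, $m_1=2q$ and $d_1=2q+k_1\le3q$. Since $d_1\cdots d_p\le6Pq\le d$, we may regard $\R^{d_p}\otimes\dots\otimes\R^{d_1}$ as a coordinate subspace of $\R^d$.

\subsection{The hard polytope}

Consider a node of height $i$. Write $k=k_i$, and let $c_1,\dots,c_k$ be its marked children, in order of phase. Write vectors of $\R^{d_i}$ as $(z,y_1,\dots,y_k)$, with $z\in\R^{m_i}$ and $y_t\in\R^{s_i}$. For a child $c$ in phase $t$ and a slot $u\in[s_i]$, define
\[
x(c,u)=2^{t-k}\,(z,\ A_{c_1}z,\dots,A_{c_{t-1}}z,\ 0,\dots,0),\qquad\text{where }z=B_ce_u.
\]
This vector depends only on marks that precede $c$ in the stream. For a marked child $c_t$, define $a(c_t,u)\in\R^{d_i}$ by
\[
\ip{a(c_t,u),(z,y_1,\dots,y_k)}=2^{k-t}(A_{c_t}z-y_t)_u.
\]

\begin{claim}\label{claim:local}
Fix a node of height $i$, with marked children $c_1,\dots,c_k$.
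\begin{enumerate}
\item $\ip{a(c_t,u'),x(c_t,u)}$ equals $1$ if $u=u'$, and $0$ otherwise.
\item For any child $c$ of this node, $\sum_{t:\,c_t\ne c}\sum_{u'}|\ip{a(c_t,u'),x(c,u)}|$ is at most $2/g_i$ if $i\ge2$, and at most $2\beta$ if $i=1$.
\item If $i\ge2$, then $\|x(c,u)\|_1\le k_i$, and $\sum_{t,u'}|\ip{a(c_t,u'),y}|\le2^{k_i}\|y\|_1$ for all $y\in\R^{d_i}$.
\item If $i=1$, then $\|x(c,1)\|_2\le k_1$. If a leaf $\ell$ meets the children of this node at height $j\ge2$, then $\sum_t|\ip{a(c_t,1),x(\ell,1)}|\le2^{k_1}(j+1)\beta$.
\end{enumerate}
\end{claim}

\begin{proof}
For a child $c$ of this node in phase $t$, the definitions give
\[
\ip{a(c_{t'},u'),x(c,u)}=
\begin{cases}
0&\text{if }t'<t,\\
2^{t-t'}(A_{c_{t'}}B_c)_{u'u}&\text{if }t'\ge t.
\end{cases}
\]
Items 1 and 2 follow from the definition of a system and from \eqref{eq:coh}. Item 3 holds because $A_c$ and $B_c$ are $\ell_1$ contractions and $\sum_t2^{k-t}<2^k$. For item 4, \eqref{eq:coh} shows that every coordinate $y_t$ of a vector $x(\ell,1)$ has absolute value at most $\beta\le1$. So its norm is at most $\sqrt{1+k_1}\le k_1$, and the $t$-th term of the sum is at most $2^{k-t}(j\beta+\beta)$.
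\end{proof}

For a leaf $\ell$, let $c^i$ be the child through which the path to $\ell$ leaves its node of height $i$. For a tuple of slots $\vu\in\prod_i[s_i]$, put
\[
x(\ell,\vu)=\bigotimes_{i=1}^px(c^i,u_i),\qquad\text{and, if $\ell$ is special,}\qquad
a(\ell,\vu)=\bigotimes_{i=1}^pa(c^i,u_i).
\]
There are $k_1P$ vectors $a(\ell,\vu)$, and $\ip{a(\ell,\vu),x(\ell,\vu)}=1$ for each of them. The next lemma bounds the total effect of a point on the vectors of all other leaves.

\begin{lemma}\label{lem:cross}
For every leaf $\ell$ and every $\vu$,
\[
\sum_{\ell'\ne\ell\ \mathrm{special}}\ \sum_{\vu'}|\ip{a(\ell',\vu'),x(\ell,\vu)}|\le3\beta.
\]
\end{lemma}

\begin{proof}
Each inner product is a product of one factor per height. Group the leaves $\ell'$ by the height $j$ at which they meet $\ell$. Within a group, sum over phases and slots starting from height $1$. This is legitimate because the bounds of Claim~\ref{claim:local} are uniform in the choices made at greater heights.

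By item 1, each height above $j$ contributes a factor $1$. By item 2, the group $j=1$ therefore contributes at most $2\beta$. For $j\ge2$, height $1$ contributes at most $2^{k_1}(j+1)\beta$ by item 4. Each height $1<i<j$ contributes at most $k_i2^{k_i}\le4^{k_i}$ by item 3, and height $j$ contributes at most $2/g_j$ by item 2. The total for this group is at most
\[
2(j+1)\beta\cdot\frac{4^{k_1+\dots+k_{j-1}}}{g_j}
\le2(j+1)\beta\cdot2^{-2k_{j-1}}\le2(j+1)2^{-2^j}\beta.
\]
Summed over $j\ge2$, this is less than $\beta$.
\end{proof}

\paragraph{The stream.}
Let $G=2^{k_1+\dots+k_p}\le4^{k_p}$. Call a standard basis vector of $\R^d$ \emph{exceptional} if it lies in the tensor product and its factor in $\R^{d_1}$ is one of the last $k_1$ basis vectors. There are at most $2k_1P$ exceptional vectors.

The stream begins with $d$ \emph{padding points}: $e/(G\sqrt q)$ for each exceptional basis vector $e$, and $e/G$ for every other one. It then visits the leaves in order. A leaf $\ell$ with bit $1$ contributes all of the points $x(\ell,\vu)$. A leaf with bit $0$ contributes the same number of zero vectors. Let $X$ be the symmetric convex hull of the stream.

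\begin{lemma}\label{lem:pad}
Every padding point $x$ satisfies $\sum_{\ell\ \mathrm{special}}\sum_{\vu}|\ip{a(\ell,\vu),x}|\le\beta$. Moreover, $rB_2^d\subseteq X\subseteq\kappa rB_2^d$ for $r=(G^3d)^{-1/2}$.
\end{lemma}

\begin{proof}
A basis vector outside the tensor product is orthogonal to every $a(\ell,\vu)$. One inside it is a product of basis vectors, and each height $i\ge2$ contributes at most $2^{k_i}$ by Claim~\ref{claim:local}. The entries of $v_\ell$ are at most $q^{-1/2}$ in absolute value. So height $1$ contributes at most $2^{k_1}q^{-1/2}$, or at most $2^{k_1}$ if the vector is exceptional. After scaling, the sum is at most $q^{-1/2}\le\beta$.

The convex hull of points $\pm\theta_je_j$, $j\in[d]$, has inradius $(\sum_j\theta_j^{-2})^{-1/2}$. For the padding points, $\sum_j\theta_j^{-2}\le G^2(d+2k_1Pq)\le G^2(1+k_1)d\le G^3d$. All points of the stream have norm at most $k_1\cdots k_p\le G$. Finally, by \eqref{eq:kp},
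\[
G/r=G^{5/2}\sqrt d\le2^{5k_p}\sqrt d\le e^{(\Lambda_1-1)/2}\sqrt d=\sqrt{\Lambda_0d}\le\kappa.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

Suppose that an algorithm as in the theorem has $\alpha^2\le k_1P/(90\beta^2)$. By Lemma~\ref{lem:pad}, our stream is a legal input. Given the output $\cE=\cE(\Sigma)$, guess that a special leaf $\ell$ has bit $1$ exactly when $x(\ell,\vu)\in\cE$ for all $\vu$.

\paragraph{Most guesses are right.}
Assume that $\cE$ is an $\alpha$-approximation to $X$. Every special leaf with bit $1$ is then guessed correctly. Let $F$ be the set of pairs $(\ell,\vu)$ for which $\ell$ is special and guessed wrongly. For independent uniform signs $\epsilon_{\ell,\vu}$, consider
\[
a=\sum_{(\ell,\vu)\in F}\epsilon_{\ell,\vu}\,a(\ell,\vu).
\]
The leaves occurring in $F$ have bit $0$. So every nonzero point of the stream is either a padding point or comes from a different leaf. Lemmas~\ref{lem:cross} and~\ref{lem:pad} give $h_X(a)\le3\beta$, and hence $a^\top\Sigma a\le9\alpha^2\beta^2$.

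On the other hand, $x(\ell,\vu)\in\cE$ for $(\ell,\vu)\in F$, so $h_\cE(a(\ell,\vu))\ge1$. Averaging over the signs,
\[
|F|\le\sum_{(\ell,\vu)\in F}a(\ell,\vu)^\top\Sigma\,a(\ell,\vu)
=\E\,a^\top\Sigma a\le9\alpha^2\beta^2\le\frac{k_1P}{10}.
\]
Thus at most a tenth of the special leaves are guessed wrongly. The algorithm succeeds with probability at least $2/3$. So for some fixed $(t_p,\dots,t_1)$, the guess for the corresponding special leaf $\ell^*$ is right with probability at least $\frac23\cdot\frac9{10}=0.6$.

\paragraph{The guess can be computed from the tree in $p$ passes.}
While reading the tree, remember the marks seen so far at the ancestors of the current leaf. They determine the points to be fed to the algorithm. In addition, in pass $j$ record all marks at the ancestor of $\ell^*$ of height $p+1-j$. This ancestor is the root if $j=1$, and otherwise is known from the previous pass. After $p$ passes we know all of the points $x(\ell^*,\vu)$ and can make the guess.

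The simulation stores at most $2(k_1+\dots+k_p)\le d$ marks of $O(b\log d)$ bits each, so it uses at most $2d^b$ bits in total. Since $2^p\le k_p\le d$, Lemma~\ref{lem:elim} bounds its success probability by $\frac12+2\sqrt{2/d}<0.6$. This is a contradiction. Therefore, by \eqref{eq:q},
\[
\alpha^2>\frac{k_1Pq}{90\rho^2}\ge\frac{k_1d}{1080\rho^2}
=\Omega\Big(\frac{d\Lambda_p}{b^2}\Big),
\]
which proves Theorem~\ref{thm:lb}.\qed

\section{Proof of Lemma~\ref{lem:system}: Constructing Incoherent Systems}\label{sec:systems}

We first build a system with constant $\gamma$ and then amplify it. The ingredients are classical: Behrend's sphere \cite{Beh46}, induced matchings indexed by directions in a grid \cite{FLNRRS02}, and concatenation of codes.

\begin{claim}\label{claim:base}
There is an absolute constant $C_1$ such that, for every integer $Q\ge2$, there is a $(Q,4/7)$-system with $s\le Q^{C_1}$ slots in dimension at most $267s$.
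\end{claim}

\begin{proof}
Let $D\ge4$ be the least integer with $D^{D-3}\ge Q$; then $D\log D=O(\log Q)$. The squared norm takes at most $D^3$ values on $[D]^D$, so there is a set $\Xi\subseteq[D]^D$ of $Q$ vectors of equal norm. Let $Y_0=[D^2]^D$ and $Y=[D^2+D]^D$. Then $|Y|\le e|Y_0|$, and $0\le\ip{\xi,y}<D^5$ for all $\xi\in\Xi$ and $y\in Y$.

For an integer $0\le c<D^5$, let $\chi_c\in\F_7^{5D}$ be the concatenation of the indicator vectors of its five base-$D$ digits. Define the hyperplane
\[
H_c=\{w\in\F_7^{5D}:\ip{\mathbf 1-\chi_c,w}=0\}.
\]
The product $\ip{\mathbf 1-\chi_c,\chi_{c'}}$ counts the digits in which $c$ and $c'$ differ, so it vanishes in $\F_7$ exactly when $c=c'$. Hence $H_c$ is partitioned into $7^{5D-2}$ lines of direction $\chi_c$, which we call $K_{c,1},K_{c,2},\dots$. For $c'\ne c$, each of these lines meets $H_{c'}$ in exactly one point.

We form a hypergraph on the vertex set $\{0,1\}\times Y\times\F_7^{5D}$. For $\xi\in\Xi$, $y\in Y_0$ and $j\in[7^{5D-2}]$, it has the $14$-vertex edge
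\[
E(\xi,y,j)=\bigcup_{\sigma\in\{0,1\}}\{\sigma\}\times\{y+\sigma\xi\}\times K_{\ip{\xi,\,y+\sigma\xi},\,j}.
\]
For fixed $\xi$, these $s=|Y_0|7^{5D-2}$ edges are pairwise disjoint, and they lie in
\[
U_\xi=\{(\sigma,y,w):w\in H_{\ip{\xi,y}}\}.
\]
Let $\xi'\ne\xi$. The two vectors have equal norm, so $\ip{\xi-\xi',\xi}>0$. Thus $\ip{\xi',y+\sigma\xi}\ne\ip{\xi,y+\sigma\xi}$ for at least one $\sigma\in\{0,1\}$. It follows that $E(\xi,y,j)$ has at most $7+1=8$ vertices in $U_{\xi'}$.

Let the rows of $A_\xi$ be the indicator vectors of the edges $E(\xi,y,j)$, and let $B_\xi=A_\xi^\top/14$. Both matrices have $\ell_1\to\ell_1$ norm $1$, we have $A_\xi B_\xi=I$, and $\|A_{\xi'}B_\xi\|_{1\to1}\le8/14$. The dimension is $2|Y|7^{5D}\le98e\,s\le267s$, and $\log s=O(D\log D)=O(\log Q)$.
\end{proof}

\begin{claim}\label{claim:code}
Let $Q$ be a power of two, and let $1\le\Delta\le\nu\le Q$ be integers. A $(Q,\gamma)$-system with $s$ slots in dimension $m$ yields a $(Q^\Delta,\gamma+\Delta/\nu)$-system with $s$ slots in dimension $\nu m$.
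\end{claim}

\begin{proof}
Index the given system by $\F_Q$, and fix distinct $z_1,\dots,z_\nu\in\F_Q$. For a polynomial $f$ of degree less than $\Delta$, form $A_f$ by placing the matrices $A_{f(z_i)}$ side by side, and form $B_f$ by stacking the matrices $B_{f(z_i)}/\nu$. These are $\ell_1$ contractions, and $A_fB_{f'}=\frac1\nu\sum_iA_{f(z_i)}B_{f'(z_i)}$. Distinct polynomials agree at fewer than $\Delta$ points, which gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
Suppose first that $\log_2N\le g^3$. Take a power of two $Q\in[g^4,2g^4]$. The standard basis of $\R^Q$ is a $(Q,0)$-system with one slot. Claim~\ref{claim:code} with $\Delta=g^3$ and $\nu=g^4$ gives the required system, with $s=1$ and $m\le2g^8$.

Otherwise let $Q=2^{\lceil(\log_2N)/g^2\rceil}$. Then $Q\ge2^g$ and $N^{1/g^2}\le Q\le N^{2/g^2}$. Replace each matrix from Claim~\ref{claim:base} by its $t$-th tensor power, where $t=\lceil2\log_2(2g)\rceil$. Since $(4/7)^2<1/2$, this is a $(Q,1/(2g))$-system. It has $s\le N^{2C_1t/g^2}$ slots and dimension at most $267^ts$. For large $g$ we have $s\le N^{1/g}$ and $2g^3\le Q$. Claim~\ref{claim:code} with $\Delta=g^2$ and $\nu=2g^3$ now gives an $(N,1/g)$-system in dimension at most $2g^3\,267^ts\le g^{C_0}s$.
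\end{proof}

\section{Open Problems and Future Work}

The constant in Theorem~\ref{thm:lb} deteriorates as $b$ grows, and we do not know the tradeoff for superpolynomial memory. For general polytopes we have proved only upper bounds, so it remains possible that a constant number of passes gives $O(d)$. We also do not know whether the $O(1/\eps)$ term in Theorem~\ref{thm:main} can be reduced.

\begin{thebibliography}{FLNRRS02}\small
\bibitem[AS10]{AS10} P.~K. Agarwal and R.~Sharathkumar. Streaming algorithms for extent problems in high dimensions. \emph{SODA}, 2010.
\bibitem[AKNS24]{AKNS24} S.~Assadi, C.~Konrad, K.~K. Naidu and J.~Sundaresan. $O(\log\log n)$ passes is optimal for semi-streaming maximal independent set. \emph{STOC}, 2024.
\bibitem[Beh46]{Beh46} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.
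\bibitem[Cla95]{Cla95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42, 1995.
\bibitem[CCLY19]{CCLY19} M.~B. Cohen, B.~Cousins, Y.~T. Lee and X.~Yang. A near-optimal algorithm for approximating the John ellipsoid. \emph{COLT}, 2019.
\bibitem[FLNRRS02]{FLNRRS02} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld and A.~Samorodnitsky. Monotonicity testing over general poset domains. \emph{STOC}, 2002.
\bibitem[GKK12]{GKK12} A.~Goel, M.~Kapralov and S.~Khanna. On the communication and streaming complexity of maximum bipartite matching. \emph{SODA}, 2012.
\bibitem[GM08]{GM08} S.~Guha and A.~McGregor. Tight lower bounds for multi-pass stream computation via pass elimination. \emph{ICALP}, 2008.
\bibitem[Joh48]{Joh48} F.~John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R.~Courant}, 1948.
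\bibitem[Kha96]{Kha96} L.~G. Khachiyan. Rounding of polytopes in the real number model of computation. \emph{Math. Oper. Res.} 21, 1996.
\bibitem[KY05]{KY05} P.~Kumar and E.~A. Y{\i}ld{\i}r{\i}m. Minimum-volume enclosing ellipsoids and core sets. \emph{J. Optim. Theory Appl.} 126, 2005.
\bibitem[LYJGH26]{LYJGH26} X.~Li, J.~Yu, J.~Jiang, J.~Gao and A.~Han. Beyond averaging in John ellipsoid approximation: high-accuracy algorithms in the leverage-score model. arXiv:2606.20082, 2026.
\bibitem[Lit89]{Lit89} N.~Littlestone. From on-line to batch learning. \emph{COLT}, 1989.
\bibitem[MMO22]{MMO22} Y.~Makarychev, N.~S. Manoj and M.~Ovsiankin. Streaming algorithms for ellipsoidal approximation of convex polytopes. \emph{COLT}, 2022.
\bibitem[MMO24]{MMO24} Y.~Makarychev, N.~S. Manoj and M.~Ovsiankin. Near-optimal streaming ellipsoidal rounding for general convex polytopes. \emph{STOC}, 2024.
\bibitem[Ovs26]{Ovs26} M.~Ovsiankin. \emph{Computation and Applications of Euclidean and Normed Representations of Massive Data}. PhD thesis, TTIC, 2026. arXiv:2609.06329.
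\bibitem[RS78]{RS78} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. \emph{Colloq. Math. Soc. J\'anos Bolyai} 18, 1978.
\bibitem[Wei48]{Wei48} A.~Weil. On some exponential sums. \emph{Proc. Natl. Acad. Sci. USA} 34, 1948.
\bibitem[WY22]{WY22} D.~P. Woodruff and T.~Yasuda. High-dimensional geometric streaming in polynomial space. \emph{FOCS}, 2022.
\bibitem[WY24]{WY24} D.~P. Woodruff and T.~Yasuda. John ellipsoids via lazy updates. \emph{NeurIPS}, 2024.
\end{thebibliography}

\end{document}
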